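\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\iunit}{\mathrm{i}}
\newcommand{\Hil}{\bm{H}}
\newcommand{\idiff}[1]{\,\mathrm{d}#1}

\begin{document}

\title[Two-scale blowups of the Constantin--Lax--Majda model]
{A Short Proof of Two-scale Self-similar Finite-time Blowup for the
Constantin--Lax--Majda Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huang, Qin and Wang on two-scale
self-similar blowups of the Constantin--Lax--Majda model. A geometric sum
shows that the Hilbert transform of the initial vorticity equals, to the
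required accuracy, a polynomial with positive coefficients. The center of
the blowup is then a simple root of a polynomial equation, and one
application of the mean value theorem yields the profile together with its
Hilbert transform. The argument also gives an analytic center function and
a larger range of validity for the error estimate.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the Constantin--Lax--Majda (CLM) model
\begin{equation}\label{eqt:CLM}
\om_t=\om\Hil(\om),\qquad
\Hil(f)(x)=\frac1\pi\,\mathrm{P.V.}\!\int_\R\frac{f(y)}{x-y}\idiff y .
\end{equation}
Constantin--Lax--Majda \cite{CLM} proposed it as a 1D analogue of vortex
stretching in the 3D Euler equations, and they solved it in closed form.
By expanding their formula near the blowup point, Elgindi--Jeong \cite{EJ}
showed that odd data with $\om_0<0$ on $(0,\infty)$ and $\om_0'(0)<0$ blow
up in an asymptotically self-similar way, with height $(T-t)^{-1}$ and a
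single spatial scale $T-t$. For the stability of this blowup, see
Elgindi--Ghoul--Masmoudi \cite{EGM} and Chen--Hou--Huang \cite{CHH}.

Huang--Qin--Wang \cite{HQW} discovered that a second scale appears when
$\om_0$ vanishes at the origin to order $2n+1\geq3$. Their main result
\cite[Theorem 2.3]{HQW} says that, near its peak, the solution has the form
\begin{equation}\label{eqt:two-scale}
\om(x,t)=\frac{1}{(T-t)^{n+1/2}}
\left(\Omega\left(\frac{x-r(t)(T-t)^{1/2}}{(T-t)^n}\right)
+O\big((T-t)^{1/2}\big)\right),
\end{equation}
where $\Omega$ is an explicit traveling wave profile and $r$ is $C^1$ up to
the blowup time $T$. More recently, Huang--Tong--Wang \cite{HTW} determined
the singular limiting profile on the larger scale, referring to \cite{HQW}
for \eqref{eqt:two-scale}. Related singular profiles have been studied
numerically for the generalized CLM model in \cite{HTW}, and for the
Hou--Luo model and the Boussinesq equations by Chen--Huang--Li \cite{CHL}.
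We are not aware of a proof of \eqref{eqt:two-scale} other than the
original one.

That proof has two laborious parts. The first constructs the center $X$ as
a solution of $\Hil(\om_0)(X)=2/t$, which has a double root at $t=T$. One
writes $\Hil(\om_0)=2a+2bx^2q(x)$, inverts $x\,q(x)^{1/2}$, and computes
several limits to show that $r$ is $C^1$ at $t=T$. The second part expands
two real quotients, one for $\om$ and one for $\Hil(\om)$, whose
denominators are sums of squares.

In this paper we prove the full theorem (Theorem \ref{thm:general}) without
either computation. The point is that the vanishing of $\om_0$ makes the
moments $-\int_\R\om_0(y)y^{-2k-1}\idiff y$, $0\leq k\leq n$, finite, while
the sign condition makes them positive. These $n+1$ numbers already locate
the center to the required accuracy. We can therefore define $r(t)$ as the
positive root of an increasing polynomial. This root stays simple at $t=T$,
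so its regularity is immediate. We then work with the complex solution
formula, whose denominator is affine in the data and only has to be
linearized once. At no extra cost, $r$ is real-analytic, and
\eqref{eqt:two-scale} holds on an interval of length comparable to
$(T-t)^{1/2}$ instead of $(T-t)^n$.

Finally, we record the origin of the ingredients. The complex formula is
from \cite{CLM}. It is used in \cite[Section 3]{HQW} to study the poles of
rational examples and of data that are analytic near the origin. The idea
of centering where the real part of the denominator vanishes is also from
\cite{HQW}; we impose this only approximately. Identity
\eqref{eqt:moment_identity} below is an iterate of the classical formula
$\Hil(f/x)=(\Hil(f)-\Hil(f)(0))/x$ for $f(0)=0$ (see \cite{KST}), and
division by $x^2$ is used in \cite{HQW} to define $q$. Our contribution is
to carry the division to order $2n+1$ and to define the center by the
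resulting polynomial.

\section{Two-scale blowups of the CLM model}
Write $\eta=\om+\iunit\Hil(\om)$ and $\eta_0=\eta(\cdot,0)$. The only fact
about \eqref{eqt:CLM} that we need is the solution formula of \cite{CLM}.
For $\om_0\in H^1(\R)$, the function $\eta$ solves
$\eta_t=-\iunit\eta^2/2$, and hence
\begin{equation}\label{eqt:solution}
\eta(x,t)=\frac{2\eta_0(x)}{2+\iunit t\eta_0(x)}
=\frac{2\eta_0(x)/(\iunit t)}{\eta_0(x)-2\iunit/t}
\end{equation}
for $t>0$, up to the first time at which the denominator has a real zero.
If $\om_0$ vanishes only at the origin and $\Hil(\om_0)(0)>0$, this time is
$T=2/\Hil(\om_0)(0)$.

\subsection{Two-scale self-similar blowup: General case}
The plan is to show that, near the center, the last denominator in
\eqref{eqt:solution} is approximately an affine function of the rescaled
variable. Its reciprocal is then the profile.

\begin{theorem}[Two-scale Blowup, cf.\ {\cite[Theorem 2.3]{HQW}}]
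\label{thm:general}
Let $n\geq1$ be an integer, and let $\om_0\in H^1(\R)$ be such that
\begin{enumerate}
\item $\om_0(-x)=-\om_0(x)$ for all $x$;
\item $\om_0(x)<0$ for all $x>0$;
\item $\om_0$ is $C^{2n+3}$ on an interval $(-\delta,\delta)$, with
$\om_0^{(k)}(0)=0$ for $0\leq k\leq 2n$ and $\om_0^{(2n+1)}(0)<0$.
\end{enumerate}
Then the numbers
\[
a=\frac{\Hil(\om_0)(0)}{2},\qquad b=\frac{\Hil(\om_0)''(0)}{4},\qquad
c=-\frac{\om_0^{(2n+1)}(0)}{4(2n+1)!}
\]
are positive. Put $T=1/a$, $r_*=a/b^{1/2}$, $\mu=cr_*^{2n}/b$, and
\begin{align*}
\Omega(z)&=-\frac{r_*\mu}{\mu^2+z^2}
=-\frac{a^{2n+1}b^{(2n+1)/2}c}{a^{4n}c^2+b^{2n+2}z^2},\\
\Hil(\Omega)(z)&=-\frac{r_*z}{\mu^2+z^2}
=-\frac{ab^{(4n+3)/2}z}{a^{4n}c^2+b^{2n+2}z^2}.
\end{align*}
There are a real-analytic function $r$ on $(0,T]$ with $r(T)=r_*$ and a
constant $\kappa>0$ such that, as $t\to T-0$,
\begin{equation}\label{eqt:main}
\begin{split}
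(T-t)^{n+1/2}\,\om(x,t)&=\Omega(z)+O\big((T-t)^{1/2}\big),\\
(T-t)^{n+1/2}\,\Hil(\om)(x,t)&=\Hil(\Omega)(z)+O\big((T-t)^{1/2}\big),
\end{split}
\qquad z=\frac{x-r(t)(T-t)^{1/2}}{(T-t)^n},
\end{equation}
uniformly for $|x-r(t)(T-t)^{1/2}|\leq\kappa(T-t)^{1/2}$. In particular,
$r\in C^1([t_0,T])$ for every $t_0\in(0,T)$, and \eqref{eqt:main} holds for
$x=r(t)(T-t)^{1/2}+O((T-t)^n)$.
\end{theorem}

\begin{proof}
Error terms may be complex, and their implied constants depend only on
$\om_0$.

\smallskip
\emph{Step 1: The data.}
By Taylor's formula, the even function $g(x)=\om_0(x)/x^{2n+1}\in L^2(\R)$
is $C^2$ near $0$, with $g(0)=-4c<0$. The odd function $\Hil(g)$ is
therefore $C^1$ near $0$. Indeed, if $\chi$ is a smooth cutoff at the
origin with small support, then $\Hil(\chi g)\in H^2(\R)\subset C^1(\R)$,
while $\Hil((1-\chi)g)$ is smooth near $0$.

Multiply the geometric sum
\[
\frac1{x-y}=-\sum_{j=0}^{2n}\frac{x^j}{y^{j+1}}
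+\frac{x^{2n+1}}{y^{2n+1}}\cdot\frac1{x-y}
\]
by $\om_0(y)/\pi$ and integrate in $y$. The terms of the sum are absolutely
integrable, and those with odd $j$ integrate to zero by symmetry. Thus, for
$x$ near $0$,
\begin{equation}\label{eqt:moment_identity}
\Hil(\om_0)(x)=P(x)+x^{2n+1}\Hil(g)(x),
\end{equation}
where
\[
P(x)=\sum_{k=0}^n m_kx^{2k},\qquad
m_k=-\frac1\pi\int_\R\frac{\om_0(y)}{y^{2k+1}}\idiff y>0 .
\]
Since $\Hil(\om_0)'=P'+O(x^{2})$, we read off $2a=m_0>0$ and $2b=m_1>0$.
Moreover,
\begin{equation}\label{eqt:data}
\eta_0(x)=\iunit P(x)+x^{2n+1}\big(g+\iunit\Hil(g)\big)(x)
=\iunit P(x)-4cx^{2n+1}\big(1+O(|x|)\big).
\end{equation}

\smallskip
\emph{Step 2: The center.}
For $t\in(0,T]$, write $\tau=T-t$, and let $r(t)$ be the positive root of
\begin{equation}\label{eqt:center}
\sum_{k=1}^n m_k\tau^{k-1}r^{2k}=\frac{2a}{t}.
\end{equation}
For $r>0$ the left side increases from $0$ to $\infty$ with positive
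derivative, even when $\tau=0$. So the root is unique and simple, and by
the implicit function theorem it is analytic in $t\in(0,T]$. At $t=T$ the
equation is $br^2=a^2$, so $r(t)=r_*+O(\tau)$ as $\tau\to0$. Multiplying
\eqref{eqt:center} by $\tau$ and adding $m_0=2a$, we see that
$X=r(t)\tau^{1/2}$ satisfies
\[
P(X)=2/t .
\]

\smallskip
\emph{Step 3: The profile.}
Let $x=X+\tau^nz$, and suppose that $\eps=\tau^{1/2}+\tau^{n-1/2}|z|$ is
sufficiently small. This is the case in the range of the theorem if
$\kappa$ and $\tau$ are small. Every point $\xi$ of the closed interval
between $X$ and $x$ satisfies $\xi=r_*\tau^{1/2}(1+O(\eps))$, and hence
$P'(\xi)=4br_*\tau^{1/2}(1+O(\eps))$. By \eqref{eqt:data}, the mean value
theorem, and $cr_*^{2n+1}=br_*\mu$,
\begin{align*}
\eta_0(x)-2\iunit/t
&=\iunit\big(P(x)-P(X)\big)-4cx^{2n+1}\big(1+O(\eps)\big)\\
&=4br_*\tau^{n+1/2}\Big(\iunit z\big(1+O(\eps)\big)
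-\mu\big(1+O(\eps)\big)\Big)\\
&=4br_*\tau^{n+1/2}(\iunit z-\mu)\big(1+O(\eps)\big).
\end{align*}
The last step holds because $z$ and $\mu$ are real, so that
$|z|+\mu\leq2|\iunit z-\mu|$. The numerator in \eqref{eqt:solution} is
$2\eta_0(x)/(\iunit t)=4a^2(1+O(\eps))$, and $a^2=br_*^2$. Dividing, and
using $\eps\leq\tau^{1/2}(1+|z|)$, we obtain
\[
\tau^{n+1/2}\eta(x,t)=\frac{r_*}{\iunit z-\mu}\big(1+O(\eps)\big)
=\frac{r_*}{\iunit z-\mu}+O(\tau^{1/2}).
\]
The real and imaginary parts of this formula are the two lines of
\eqref{eqt:main}.
\end{proof}

The function $r$ above need not equal the one constructed in \cite{HQW},
but the two are interchangeable. The center
$\widetilde X\sim r_*\tau^{1/2}$ used there solves
$\Hil(\om_0)(\widetilde X)=2/t$. By \eqref{eqt:data}, this gives
$P(\widetilde X)-P(X)=O(\tau^{n+1})$, and so
$\widetilde X-X=O(\tau^{n+1/2})$. Changing the center thus shifts $z$ by
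$O(\tau^{1/2})$. Since $\Omega$ and $\Hil(\Omega)$ are Lipschitz on $\R$,
such a shift is absorbed by the error in \eqref{eqt:main}.

\subsection{Two-scale self-similar blowup: Basic case}
For $n=1$, equation \eqref{eqt:center} gives $r(t)=(a/(bt))^{1/2}$.
Replacing $r(t)$ by the constant $r_*$ again shifts $z$ by only
$O(\tau^{1/2})$. Hence \eqref{eqt:main} holds with
$z=(x-r_*\tau^{1/2})/\tau$ whenever $x=r_*\tau^{1/2}+o(\tau^{1/2})$. This
recovers \cite[Theorem 2.2]{HQW}, which has a separate proof there, and
improves its error on this range from $o(1)$ to $O(\tau^{1/2})$.

\subsection{Example: Two-scale blowup for \texorpdfstring{$n=2$}{n=2}}
Equation \eqref{eqt:center} makes the center easy to compute. For
$\om_0(x)=-x^5/(1+x^2)^3$ we have $(m_0,m_1,m_2)=(3/8,1/8,3/8)$ and
$c=1/4$. Thus $T=16/3$, $r_*=3/4$, $\mu=81/64$, and \eqref{eqt:center}
becomes $r^2+3\tau r^4=3/t$. It follows that
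\[
r(t)=\frac34-\frac9{16}(T-t)+O\big((T-t)^2\big),\qquad
\Omega(z)=-\frac{3888}{6561+4096z^2},
\]
in agreement with \cite[Example V]{HQW}.

\end{document}
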